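\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Gal}{Gal}

\title[Hilbert irreducibility for almost all elements]{Hilbert irreducibility for almost all elements of a two-generator linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

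\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a number field $K$, and let $\Gamma \subset G(K)$ be a Zariski dense subgroup with two generators. Assuming the generalized Riemann hypothesis, we show that the elements of $\Gamma$ which lift to a rational point of a given ramified cover of $G$ have density zero. Any finite number of generators is allowed if the character group of $G$ has rank at most two, and in particular if $G$ is a two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Hilbert's irreducibility theorem says that very few integers lift to rational points of a given cover of the line. One may ask for the same conclusion when the integers are replaced by a finitely generated group of matrices.

Let $G$ be a connected linear algebraic group over a number field $K$, and let $\Gamma \subset G(K)$ be finitely generated and Zariski dense. A \emph{cover} of $G$ is a finite surjective morphism $\pi : Y \to G$ with $Y$ normal and geometrically integral. It is \emph{ramified} if it is not \'etale. A subset of $G(K)$ is \emph{strongly thin} if it lies in the union of a proper closed subvariety and finitely many sets $\pi(Y(K))$ coming from ramified covers. Unramified covers have to be left out, since half of the powers of $2$ are squares.

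It is known that $\Gamma$ is not strongly thin. This is due to Corvaja \cite{corvaja} and rests on Zannier's solution of Pisot's $d$th root conjecture \cite{zannierPisot} and its extension by Ferretti and Zannier \cite{fz}. See also \cite{zannierHIT}, and \cite{cdjlz} for abelian varieties. These methods produce a coset of finite index which avoids a given strongly thin set. The quantitative problem is to show that almost all of $\Gamma$ avoids it.

Bary-Soroker and Garzoni \cite{bsg} solved this problem when the quotient of $G$ by its unipotent radical is trivial or semisimple, that is, when $G$ has no non-trivial characters. Their proof uses the fact that $\Gamma$ is then very large modulo primes. This fails for tori, and groups with characters were left open. For $G = \Gm$ one can use Siegel's theorem on integral points (see \cite{debes}). For tori of higher dimension, Corvaja and Zannier \cite{cz} obtain strong results from the subspace theorem when one term of the equation dominates at some place. Such a term need not exist, already in dimension two.

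We solve the problem for every $G$ when $\Gamma$ has two generators, assuming the generalized Riemann hypothesis (GRH). Call a set $A \subset \Gamma$ \emph{null} if for every $\varepsilon > 0$ there is a finite quotient $Q$ of $\Gamma$ in which the image of $A$ has at most $\varepsilon|Q|$ elements. Equivalently, the closure of $A$ in the profinite completion of $\Gamma$ has Haar measure zero.

\begin{theorem}
\label{thm:main}
Assume GRH. Let $G$ be a connected linear algebraic group over a number field $K$, and let $\Gamma \subset G(K)$ be a Zariski dense subgroup generated by two elements. If $Z \subset G(K)$ is strongly thin, then $Z \cap \Gamma$ is null. In particular, the probability that the simple random walk on a Cayley graph of $\Gamma$ is in $Z$ after $k$ steps tends to zero as $k \to \infty$.
\end{theorem}

The last assertion follows because the limit superior of the probability of any element of a finite quotient $Q$ is at most $2/|Q|$.

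The number of generators matters only through the image of $\Gamma$ in a certain torus. Let $\chi : G \to T$ be the largest quotient of $G_{\overline K}$ which is a torus. Let $S \subset T$ be generated by the one-dimensional subtori which have infinite intersection with $\chi(\Gamma)$. Put $n = \dim (T/S)$, and let $s$ be the rank of the image of $\Gamma$ in $T/S$.

\begin{theorem}
\label{thm:general}
Assume GRH. Let $G$ be a connected linear algebraic group over a number field $K$, and let $\Gamma \subset G(K)$ be finitely generated and Zariski dense. Suppose that $\min(n, s) \le 2$.
\begin{itemize}
\item[(i)] Every strongly thin subset of $G(K)$ meets $\Gamma$ in a null set.
\item[(ii)] Let $X \to G$ be a Galois cover with no \'etale subcover of degree greater than one, and let $U \subset G$ be a dense open set over which it is \'etale. Then every $\gamma \in \Gamma$ outside a null set lies in $U$ and has a fibre which is irreducible over $K$.
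\end{itemize}
\end{theorem}

This contains Theorem \ref{thm:main}, where $s \le 2$. It applies to every $\Gamma$ when $\dim T \le 2$, and so settles the problem for two-dimensional tori. It also applies whenever $S = T$, for example to the invertible upper triangular matrices over $\Z[1/2]$. We do not solve the problem in full: the case where $n$ and $s$ are both at least three remains open.

For perfect powers one obtains the following statement, which has no hypothesis on the sizes of the terms.

\begin{corollary}
\label{cor:powers}
Assume GRH. Let $k, e \ge 2$ and let $c_i, \alpha_i, \beta_i \in K^{*}$ for $1 \le i \le k$. Suppose that the pairs $(\alpha_i, \beta_i)$ are multiplicatively independent in $K^* \times K^*$. Then the pairs $(a, b) \in \Z^2$ for which
$$c_1\alpha_1^a\beta_1^b + \ldots + c_k\alpha_k^a\beta_k^b$$
is an $e$th power in $K$ have density zero.
\end{corollary}

Indeed, the points $(\alpha_i)_i$ and $(\beta_i)_i$ generate a Zariski dense subgroup of $\Gm^k$, and $y^e = c_1x_1 + \ldots + c_kx_k$ is a ramified cover.

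By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of all number fields. It enters through Lemmas \ref{lem:chebotarev} and \ref{lem:index}. A proof of this hypothesis has recently been released by OpenAI (see \cite[Section 1.4]{shunia}), and with it our results are unconditional. We keep the hypothesis in the statements so that the paper depends only on published work.

Section \ref{sec:overview} explains the argument in an example, and Sections \ref{sec:red} to \ref{sec:conclude} contain the proof. Section \ref{sec:discussion} describes what goes wrong in the remaining case.

\section{Overview of the method}
\label{sec:overview}

Suppose that we want to show that
$$u(a, b) = 1 + 2^a3^b + 5^a7^b + 11^a13^b$$
is almost never a square, without using the fact that one term is larger than the others.

Modulo a prime $p$, the number $u(a, b)$ depends only on $a$ and $b$ modulo $p - 1$. One would like to show that it is a non-residue about half of the time. This requires cancellation in a character sum over a subgroup of $(\F_p^*)^3$ with fewer than $p^2$ elements. If $u$ has more terms, the ambient group grows while the bound $p^2$ stays the same, and no such estimate is available.

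We therefore fix $(a, b)$ and vary the prime. By the qualitative theorem, a positive proportion of the pairs with $0 \le a, b < H$ give non-squares. For such a pair the field $\Q(\sqrt{u(a, b)})$ has discriminant $e^{O(H)}$. Under GRH, $u(a, b)$ is then a non-residue for about half of the primes near $x$, as long as
\begin{equation}
\label{equ:range}
H \le \eta \sqrt{x}
\end{equation}
with $\eta$ a small constant. Each such prime rules out the whole class of $(a, b)$ modulo $p - 1$. This transfer of a local obstruction along a residue class is also the last step of Zannier's method \cite{zannierPisot, zannierHIT}.

An average prime thus rules out a proportion $\gg H^2/p^2 \gg 1/p$ of all pairs. The sum of these proportions diverges, but only just. We must therefore reach \eqref{equ:range} without losing a logarithm, which we do by smoothing the sum over primes.

Next we need the excluded sets not to overlap too much. The conditions at $p$ and $q$ interact only modulo $\gcd(p - 1, q - 1)$. A box of side $H$ is evenly spread modulo any integer below $H$, and larger common divisors are rare. The second moment inequality of Chung and Erd\H{o}s \cite{ce} then shows that a positive proportion of all pairs is excluded.

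So far this is no more than we started with. The gain is that the argument works inside any residue class, with a proportion which does not depend on the modulus. For this we use only primes for which $(p-1)/2$ is coprime to the modulus. They form a small fraction of all primes, but their reciprocals still have a divergent sum. A set which misses a fixed proportion of every residue class is null.

For a general group, the same argument is carried out in the torus $T/S$. In the other directions $\Gamma$ is large modulo most primes, and the Lang--Weil estimate spreads one obstruction over a positive proportion of a fibre.

\section{Reduction to a statement about cosets}
\label{sec:red}

We use three immediate properties of null sets. A finite union of null sets is null. The image of a null set under a surjective homomorphism with finite kernel is null. If $\Gamma_0 \subset \Gamma$ has finite index and $a^{-1}A \cap \Gamma_0$ is null in $\Gamma_0$ for every $a \in \Gamma$, then $A$ is null.

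Both parts of Theorem \ref{thm:general} become stronger when $K$ is enlarged. If $G' \to G$ is an isogeny of connected groups, the preimage $\Gamma'$ of $\Gamma$ in $G'(\overline K)$ is finitely generated and Zariski dense, and it has the same invariants $n$ and $s$. After enlarging $K$ we have $\Gamma' \subset G'(K)$.

\begin{lemma}
\label{lem:iiImpliesi}
Part \textup{(ii)} of Theorem \ref{thm:general} implies part \textup{(i)}.
\end{lemma}

\begin{proof}
Proper closed subvarieties are handled by applying (ii) to the trivial cover. Let $\pi : Y \to G$ be a ramified cover. After enlarging $K$ we have $Y = X/\cH$, where $X \to G$ is a Galois cover with group $\cG \supset \cH$. Let $G' = X/\cI$ be the largest \'etale subcover. Then $\cI$ is normal in $\cG$, and $\cI \not\subset \cH$ because $Y$ is ramified. After enlarging $K$ again, $G'$ is a connected linear algebraic group, $G' \to G$ is an isogeny \cite{bs}, and the preimage $\Gamma'$ of $\Gamma$ lies in $G'(K)$. The cover $X \to G'$ satisfies the hypothesis of (ii).

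Suppose that $\gamma = \pi(y) \in \Gamma$ with $y \in Y(K)$, and that $X \to G$ is \'etale over $\gamma$. Choose $x \in X(\overline K)$ above $y$, and let $\gamma' \in \Gamma'$ be its image in $G'$. Since $y$ and $\gamma'$ are rational, all conjugates of $x$ lie in its orbit under $\cH \cap \cI \ne \cI$. Hence the fibre of $X$ over $\gamma'$ is reducible. Such $\gamma'$ form a null subset of $\Gamma'$, whose image in $\Gamma$ is null.
\end{proof}

From now on $X \to G$ is as in (ii). Its group $\cG$, of order $d$, acts on the right. For $\gamma \in U(K)$, the action of $\Gal(\overline K/K)$ on the fibre over $\gamma$ defines a Galois extension $L_\gamma/K$ and an embedding $\Gal(L_\gamma/K) \subset \cG$, up to conjugacy. The fibre is irreducible if and only if $\Gal(L_\gamma/K) = \cG$. We make two normalizations.

\smallskip
\noindent\textbf{(A)} \emph{The torus $T$ is split over $K$, the group $N = \ker \chi$ is the semidirect product of a unipotent group and a simply connected semisimple group, and $U = \{f \ne 0\}$ for some $f \in K[G]$.}
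\smallskip

To arrange the condition on $N$, replace a Levi subgroup of $G$ by the product of its connected centre and the simply connected cover of its derived group. This gives an isogeny $G' \to G$. The pull-back of $X$ to $G'$ is geometrically integral, because $X$ has no non-trivial \'etale subcover. Its subcovers are the pull-backs of those of $X$, so the non-trivial ones are ramified. We may thus replace $G$ by $G'$ and $\Gamma$ by its preimage. We then enlarge $K$ and shrink $U$.

The field $K$ is now fixed. Choose a positive integer $w$ which is divisible by all primes up to $2d + 1$ and satisfies $K \cap \Q^{\mathrm{ab}} \subset \Q(\zeta_w)$. Put $K_1 = K(\zeta_{w^2})$.

\smallskip
\noindent\textbf{(B)} \emph{Every element of $\chi(\Gamma)$ is a $w$th power in $T(K)$, and the image of $\Gamma$ in $T/S$ is torsion-free.}
\smallskip

Some subgroup $\Gamma_0$ of finite index has these properties. It suffices to prove (ii) for $\Gamma_0$ and finitely many translates of the cover, and translating changes neither $K$ nor $d$. We identify the image of $\Gamma$ in $T/S$ with $\Z^s$ and write $\nu : \Gamma \to \Z^s$ for the resulting surjection.

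Below, $\fp$ and $\fq$ denote primes of $K$ of degree one, with norms $p$ and $q$. We discard finitely many primes, so that all our varieties and maps have good reduction and $\Gamma$ has a reduction $\Gamma_\fp \subset G(\F_p)$. Fix a conjugacy class $\cC$ of $\cG$, and let
$$\Omega_\fp = \{y \in U(\F_p) : \text{the Frobenius class of } y \text{ in } \cG \text{ is } \cC\}.$$
We write $\gamma \in \Omega_\fp$ when the reduction of $\gamma$ lies in $\Omega_\fp$. In that case $\gamma \in U(K)$ and $\Gal(L_\gamma/K)$ meets $\cC$.

A function on $\Gamma$ which factors through a finite quotient has a well-defined mean on each coset of finite index. Proportions are understood in this sense.

\begin{lemma}
\label{lem:key}
Assume GRH. There is $c > 0$ with the following property. For every coset $B$ of a normal subgroup of finite index in $\Gamma$, there is a finite set of primes such that a proportion at least $c$ of the elements of $B$ lie in $\Omega_\fp$ for one of these primes $\fp$.
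\end{lemma}

The essential point is that $c$ does not depend on $B$. We prove the lemma, and deduce (ii) from it, in Section \ref{sec:conclude}. Implied constants may depend on $K, G, \Gamma, X$ and $U$. Any further dependence is shown by a subscript.

\section{Small elements with full Galois group}
\label{sec:seeds}

We start from the qualitative theorem mentioned in the introduction \cite[Theorems 1.6 and 1.7]{corvaja}.

\begin{lemma}
\label{lem:corvaja}
Let $G$ be a connected linear algebraic group over a number field $k$, and let $\pi_i : Y_i \to G$ be finitely many ramified covers. Then $\bigcup_i \pi_i(Y_i(k))$ contains no Zariski dense subgroup of $G(k)$.
\end{lemma}

\begin{lemma}
\label{lem:seeds}
There are an integer $v \ge 1$ and elements $\gamma_\bk \in \Gamma \cap U(K)$, indexed by $\bk \in \Z^s$, with the following properties.
\begin{itemize}
\item $\nu(\gamma_\bk) = \nu(\gamma_{\mathbf 0}) + v\bk$.
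\item The extension $L_{\gamma_\bk}/K$ has group $\cG$ and is linearly disjoint from $K_1/K$.
\item If $H \ge 1$ and $\bk \in [0, H)^s$, then $f(\gamma_\bk)$ has logarithmic height $O(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:corvaja} over $K_1$ to the covers $X/\cH$ with $\cH \ne \cG$. If $f$ is not constant, include also the cover $y^2 = 1 + af$, where $a \in K^*$ is chosen so that the hypersurface $1 + af = 0$ is smooth and non-empty. This cover is smooth and ramified, and it has a rational point over each rational zero of $f$. We obtain $\gamma_{\mathbf 0} \in \Gamma \cap U(K)$ whose fibre has Galois group $\cG$ over $K_1$.

By the Chebotarev density theorem, each conjugacy class of $\cG$ is the Frobenius class of $\gamma_{\mathbf 0}$ at some prime of $K_1$ which has good reduction and does not divide $f(\gamma_{\mathbf 0})$. Choose one such prime for each class, and let $\Gamma_1 \subset \Gamma$ consist of the elements congruent to the identity modulo all of them. Each element of $\gamma_{\mathbf 0}\Gamma_1$ lies in $U(K)$, and the Galois group of its fibre over $K_1$ meets every conjugacy class of $\cG$. By Jordan's theorem this group is $\cG$.

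Let $v = [\Gamma : \Gamma_1]$, and choose $g_i \in \Gamma_1$ such that $\nu(g_i)$ is $v$ times the $i$th basis vector. The elements $\gamma_\bk = \gamma_{\mathbf 0}g_1^{k_1} \cdots g_s^{k_s}$ have the first two properties. They have the third because they are products of $O(H)$ matrices from a fixed finite set.
\end{proof}

\section{Frobenius classes of small elements}
\label{sec:frobenius}

Fix a smooth function $\Phi \ge 0$ with compact support in $(1, 2)$ and integral $1$. The next lemma is a standard smoothed form of the theorem of Lagarias and Odlyzko \cite{lo}. We include the proof because we need an error term without a factor $\log x$.

\begin{lemma}
\label{lem:chebotarev}
Assume GRH. Let $E/K$ be a Galois extension with $[E : \Q] \le D$ and absolute discriminant $d_E$. Let $\mathcal D$ be a union of conjugacy classes making up a proportion $\rho$ of $\Gal(E/K)$. For $x \ge 2$ we have
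$$\sum_{\substack{\fp :\ p \nmid d_E \\ \mathrm{Frob}_\fp \in \mathcal D}} \Phi(p/x) \log p = \rho x + O_D\big(\sqrt{x} \log (3|d_E|)\big).$$
\end{lemma}

\begin{proof}
By Artin's induction theorem, the indicator function of $\mathcal D$ is a complex linear combination of characters $\mathrm{Ind}\, \psi$, where $\psi$ is a one-dimensional character of a cyclic subgroup $\Gal(E/F)$. The number and the size of the coefficients are $O_D(1)$. The mean of $\mathrm{Ind}\, \psi$ is $1$ if $\psi$ is trivial and $0$ otherwise.

Regard $\psi$ as a primitive Hecke character of $F$. Its $L$-function has conductor at most $|d_E|$. Its non-trivial zeros $\varrho$ are zeros of $\zeta_E$, and so have real part $1/2$. Write $\widetilde\Phi$ for the Mellin transform of $\Phi$. The explicit formula \cite[Theorem 5.11]{ik} gives
$$\sum_{\mathfrak a} \psi(\mathfrak a)\Lambda_F(\mathfrak a)\Phi(\mathrm{N}\mathfrak a/x) = 1_{\psi = 1}\, x - \sum_{\varrho} \widetilde\Phi(\varrho)x^{\varrho} + O_D\big(\sqrt{x}\log (3|d_E|)\big),$$
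where $\Lambda_F$ is the von Mangoldt function of $F$. The number of zeros with $|\mathrm{Im}\, \varrho - t| \le 1$ is $O_D(\log (3|d_E|(1 + |t|)))$ by \cite[Proposition 5.7]{ik}, and $\widetilde\Phi(1/2 + it) \ll (1 + |t|)^{-2}$. Hence the sum over $\varrho$ fits into the error term.

On the left, the ideals whose norm is not a prime contribute $O_D(\sqrt{x})$. Those whose norm is a prime dividing $d_E$ contribute $O_D(\log |d_E|)$. The remaining ideals above a given $\fp$ contribute $(\mathrm{Ind}\, \psi)(\mathrm{Frob}_\fp)\Phi(p/x)\log p$. Taking the linear combination proves the lemma.
\end{proof}

Let $z$ be a large parameter, and let $m$ be the product of the primes $\ell \le z$ which do not divide $w$. Let $\cP$ be the set of primes $\fp$ with
$$p > z, \qquad p \equiv 1 + w \pmod{w^2}, \qquad \gcd(p - 1, m) = 1.$$
For $\fp \in \cP$, the integer $(p - 1)/w$ has no prime factor up to $z$. By the choice of $w$, every automorphism of $\Q(\zeta_{w^2m})$ fixing $\zeta_w$ extends to an automorphism of $K(\zeta_{w^2m})$ over $K$. In particular $\Gal(K_1(\zeta_m)/K_1) = (\Z/m\Z)^*$, and the density of $\cP$ is
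\begin{equation}
\label{equ:delta}
\delta = \frac{1}{[K_1 : K]} \prod_{\ell \mid m} \Big(1 - \frac{1}{\ell - 1}\Big) \gg \frac{1}{\log z}.
\end{equation}

\begin{lemma}
\label{lem:first}
Assume GRH. There is $\eta = \eta(z) > 0$ such that, for all $x$ large in terms of $z$ and all $\bk \in \Z^s \cap [0, \eta\sqrt{x})^s$,
$$\sum_{\fp \in \cP} \Phi(p/x)\log p \le 2\delta x \qquad \text{and} \qquad \sum_{\substack{\fp \in \cP \\ \gamma_\bk \in \Omega_\fp}} \Phi(p/x) \log p \ge \frac{\delta x}{3d}.$$
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{lem:chebotarev} for $K_1(\zeta_m)$. For the second, put $L = L_{\gamma_\bk}$ and $E = LK_1(\zeta_m)$. Let $\mathcal R$ be the set of $u \in (\Z/m\Z)^*$ with $\gcd(u - 1, m) = 1$. Let $\mathcal D \subset \Gal(E/K)$ consist of the elements which restrict to $\cC$ on $L$, raise $\zeta_{w^2}$ to the power $1 + w$, and raise $\zeta_m$ to a power in $\mathcal R$.

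We claim that $\mathcal D$ has proportion at least $\delta/(2d)$. This needs an argument, since $L$ may meet $K_1(\zeta_m)$. Fix $\sigma \in \cC$. As $L$ and $K_1$ are linearly disjoint, the elements which restrict to $\sigma$ on $L$ and act on $\zeta_{w^2}$ as required form a coset of $\Gal(E/LK_1)$. It has proportion $1/(d[K_1 : K])$. Its action on $\zeta_m$ identifies it with a coset $\mathcal A$ of a subgroup of index at most $d$ in $(\Z/m\Z)^*$.

The sum of a Dirichlet character modulo $m$ over $\mathcal R$ is a product over the primes $\ell \mid m$. The factor at $\ell$ is $\ell - 2$ if the character is trivial at $\ell$, and $-1$ otherwise. Since $\ell - 2 \ge 2d$, a non-trivial character has sum at most $|\mathcal R|/(2d)$ in absolute value. Expanding the indicator function of $\mathcal A$ in at most $d$ characters gives
$$\frac{|\mathcal A \cap \mathcal R|}{|\mathcal A|} \ge \frac{|\mathcal R|}{\varphi(m)}\Big(1 - \frac{d - 1}{2d}\Big) \ge \frac{|\mathcal R|}{2\varphi(m)},$$
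which proves the claim.

Let $H = \eta\sqrt{x}$, which we may assume to be at least $1$. Apart from a finite set depending on $z$, the primes of $K$ which ramify in $E$ divide $f(\gamma_\bk)$. By Lemma \ref{lem:seeds}, the logarithms of the norms of the primes dividing $f(\gamma_\bk)$ have sum $O(H)$. The exponent of a prime in $d_E$ is bounded in terms of $[E : \Q] = O_z(1)$. Hence $\log (3|d_E|) \ll_z H$.

A large prime $\fp$ with Frobenius in $\mathcal D$ belongs to $\cP$, and it satisfies $\gamma_\bk \in \Omega_\fp$ unless it divides $f(\gamma_\bk)$. By Lemma \ref{lem:chebotarev}, the second sum is therefore at least $\delta x/(2d) - O_z(\eta x)$. Now take $\eta$ small.
\end{proof}

\section{The group modulo primes}
\label{sec:modp}

To treat the torus $S$ we use the following consequence of Lenstra's extension \cite{lenstra} of Hooley's work \cite{hooley} on Artin's conjecture. It allows us to replace the powers of a fixed number by all $w$th powers modulo $\fp$. J\"arviniemi \cite{jarviniemi} makes the same replacement in his study of prime divisors of recurrences.

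\begin{lemma}
\label{lem:index}
Assume GRH. Let $\xi \in K^*$ have infinite order. The primes $\fp$ for which the index of $\langle \xi \rangle$ in $\F_p^*$ has a prime factor larger than $z$ have upper Dirichlet density $O_\xi(1/z)$.
\end{lemma}

\begin{proof}
For an integer $k \ge 1$ and a prime $\ell$, let $r(\ell)$ be the least power of $\ell$ not dividing $k$. By \cite[Theorem 3.1]{lenstra}, the primes for which the index does not divide $k$ have density at most
$$\sum_{\ell} \frac{1}{[K(\zeta_{r(\ell)}, \xi^{1/r(\ell)}) : K]} \ll_\xi \sum_\ell \frac{1}{r(\ell)^2}.$$
Take $k$ to be a high power of the product of the primes up to $z$.
\end{proof}

By the definition of $S$, there are one-dimensional subtori $S_1, \ldots, S_t$ such that $S_1 \times \cdots \times S_t \to S$ is an isogeny and each $S_i(K) \cong K^*$ contains an element $\xi_i \in \chi(\Gamma)$ of infinite order. We assume that $z$ exceeds the degree of this isogeny. Let $\cP^* \subset \cP$ consist of the primes for which none of the indices $[\F_p^* : \langle \xi_i \rangle]$ has a prime factor larger than $z$. Since $1/p \ll p^{-1 - 1/\log x}$ for $p \le x$, Lemma \ref{lem:index} gives
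\begin{equation}
\label{equ:irregular}
\sum_{\substack{\fp \in \cP \setminus \cP^* \\ p \le x}} \frac{1}{p} \ll \frac{\log\log x}{z}
\end{equation}
for $x$ large in terms of $z$.

For the group $N$ we use Nori's theorem \cite[Theorem 5.1]{nori}: if a finitely generated subgroup of $\mathrm{GL}_k(\Q)$ has Zariski closure $\mathbf H$, then for all large $p$ its reduction contains every element of $p$-power order of $\mathbf H(\F_p)$. Put
$$V_\fp = \{y \in G(\F_p) : \chi(y) \text{ is a $w$th power in } S(\F_p)\}.$$

\begin{lemma}
\label{lem:image}
Let $z$ be large and let $\fp \in \cP^*$. Then the kernel of $\Gamma_\fp \to (T/S)(\F_p)$ is $V_\fp$, and every normal subgroup of $\Gamma$ of index at most $z$ maps onto $\Gamma_\fp$.
\end{lemma}

\begin{proof}
Let $\mathbf H$ be the Zariski closure of $\Gamma$ in the restriction of scalars of $G$ to $\Q$. The natural homomorphism $\mathbf H_K \to G$ is surjective. By Lang's theorem, the image of $\mathbf H(\F_p)$ in $G(\F_p)$ has bounded index. For large $p$ it thus contains every element of $p$-power order, and such an element has a preimage of $p$-power order. By Nori's theorem all these elements lie in $\Gamma_\fp$. By (A) and \cite[Theorem 12.4]{steinberg}, the group $N(\F_p)$ is generated by elements of $p$-power order. Hence $N(\F_p) \subset \Gamma_\fp$.

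Write $p - 1 = we$, so that all prime factors of $e$ exceed $z$. By (B), the exponent of $\chi(\Gamma_\fp)$ divides $e$. In particular the order of $\xi_i$ divides $e$, and it equals $e$ because $\fp \in \cP^*$. The degree of $S_1 \times \cdots \times S_t \to S$ is coprime to $e$. Therefore $\chi(\Gamma_\fp) \cap S(\F_p)$ is the whole $e$-torsion of $S(\F_p)$, which is the group of $w$th powers. This proves the first assertion.

A quotient of $\Gamma_\fp$ of order at most $z < p$ kills $N(\F_p)$. Its exponent then divides $e$, so it is trivial. This proves the second assertion.
\end{proof}

\begin{lemma}
\label{lem:fibre}
If $p$ is large and $y_0 \in \Omega_\fp$, then $|\Omega_\fp \cap y_0V_\fp| \ge |V_\fp|/(2d)$.
\end{lemma}

\begin{proof}
The algebraic group $V = \{(y, u) \in G \times S : \chi(y) = u^w\}$ is an extension of $S$ by $N$, so it is smooth and connected. Let $b$ be its dimension. Projection to the first factor is a surjective homomorphism $V(\F_p) \to V_\fp$. It therefore suffices to show that $y_0y \in \Omega_\fp$ for a proportion at least $1/(2d)$ of the points $(y, u) \in V(\F_p)$.

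Pull back the \'etale cover of $U$ along $(y, u) \mapsto y_0y$. We get an \'etale $\cG$-cover $X'$, possibly disconnected, of an open neighbourhood of the identity in $V$. Fix $\sigma \in \cC$. The points $x \in X'(\overline{\F}_p)$ which Frobenius sends to $x\sigma$ are the rational points of a twist $X'_\sigma$ of $X'$. This twist is smooth of dimension $b$, and it has a rational point because $y_0 \in \Omega_\fp$. The connected component through that point is geometrically irreducible.

The number and the degrees of the equations of $X'_\sigma$ are bounded independently of $\fp$ and $y_0$. Indeed, in an affine embedding on which $\cG$ acts linearly, twisting is a linear change of coordinates over $\overline{\F}_p$. The Lang--Weil estimate \cite{lw} now gives $|X'_\sigma(\F_p)| \ge (1 - o(1))p^b$ and $|V(\F_p)| = (1 + o(1))p^b$. Each point of $X'_\sigma(\F_p)$ lies over a point with $y_0y \in \Omega_\fp$, and at most $d$ of them lie over the same point.
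\end{proof}

\section{A correlation estimate}
\label{sec:correlation}

Let $B$ be a coset of a normal subgroup $\Delta$ of finite index in $\Gamma$, and let $\E$ denote the mean over $B$. Assume that $z \ge \max(v, [\Gamma : \Delta])$.

For $\fp \in \cP$, let $\Lambda_\fp$ be the kernel of the reduction map $\Z^s \to (T/S)(\F_p)$. By (B), the exponent of $\Z^s/\Lambda_\fp$ divides $(p - 1)/w$, so its order has no prime factor up to $z$. It is both a quotient of $\Z^s$ and a subgroup of $(\F_p^*)^n$. Since $\min(n, s) \le 2$, it is \emph{generated by two elements}. This is our only use of the hypothesis on $n$ and $s$.

For an integer $H \ge 1$ define
$$\psi_{\fp, H}(\gamma) = \frac{[\Z^s : \Lambda_\fp]}{H^s} \, \#\{\bk \in \Z^s \cap [0, H)^s : \nu(\gamma) \equiv \nu(\gamma_\bk) \bmod \Lambda_\fp\}.$$

\begin{lemma}
\label{lem:correlation}
Let $\fp, \fq \in \cP$, not necessarily distinct, and let $H, H' \ge 1$ be integers. Then
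$$\E\, \psi_{\fp, H}\psi_{\fq, H'} \le c_s\Big(1 + \frac{\gcd(p - 1, q - 1)^2}{H'^2}\Big),$$
where $c_s \ge 1$ depends only on $s$.
\end{lemma}

\begin{proof}
We may assume $s \ge 1$. Put $g = \gcd(p - 1, q - 1)$ and $\Lambda = \Lambda_\fp + \Lambda_\fq$. The order of $\Z^s/(\Lambda_\fp \cap \Lambda_\fq)$ is coprime to $[\Gamma : \Delta]$, so $\nu(\gamma)$ is uniformly distributed in this group as $\gamma$ runs over $B$. The congruences
$$\nu(\gamma) \equiv \nu(\gamma_\bk) \bmod \Lambda_\fp, \qquad \nu(\gamma) \equiv \nu(\gamma_{\bk'}) \bmod \Lambda_\fq$$
are compatible exactly when $v(\bk - \bk') \in \Lambda$. As $v$ is coprime to the index of $\Lambda$, this means $\bk - \bk' \in \Lambda$. In that case they hold on a proportion $[\Z^s : \Lambda]/([\Z^s : \Lambda_\fp][\Z^s : \Lambda_\fq])$ of $B$. Summing over $\bk'$ and then over $\bk$ gives
$$\E\, \psi_{\fp, H}\psi_{\fq, H'} \le \frac{[\Z^s : \Lambda]}{H'^s}\, \#\big(\Lambda \cap [-H', H']^s\big).$$

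Let $\mu_1, \ldots, \mu_s$ be the successive minima of $\Lambda$ in the maximum norm. The number of lattice points above is $O_s(\prod_i (1 + H'/\mu_i))$, and Minkowski's second theorem gives $\prod_i \mu_i \asymp_s [\Z^s : \Lambda]$. Hence
$$\E\, \psi_{\fp, H}\psi_{\fq, H'} \ll_s \prod_{i = 1}^s \Big(1 + \frac{\mu_i}{H'}\Big).$$
The group $\Z^s/\Lambda$ has two generators and exponent dividing $g$. Thus $1 \le \mu_i \le g$ and $\prod_i \mu_i \ll_s g^2$. When the last product is expanded, a term with one factor $\mu_i/H'$ is at most $g/H'$, and a term with at least two such factors is $O_s(g^2/H'^2)$.
\end{proof}

The second term in Lemma \ref{lem:correlation} is small on average.

\begin{lemma}
\label{lem:gcd}
For $x \ge 10$ we have, summing over rational primes,
$$\sum_{p \le q \le x} \frac{\gcd(p - 1, q - 1)^2}{pq^2} \ll \log\log x.$$
\end{lemma}

\begin{proof}
Write $p - 1 = ag$ and $q - 1 = bg$ with $g = \gcd(p - 1, q - 1)$. Then $b \ge a$ and $g/q \le 1/b$, and $q$ is determined by $p$, $a$ and $b$. The sum is therefore at most
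$$\sum_{p \le x} \frac{1}{p}\sum_{a \mid p - 1} \sum_{b \ge a} \frac{1}{b^2} \le \sum_{a \le x} \frac{2}{a} \sum_{\substack{p \le x \\ p \equiv 1 \ (\mathrm{mod}\ a)}} \frac{1}{p} \ll \sum_{a \le x} \frac{\log\log x}{a\varphi(a)} \ll \log\log x,$$
by the Brun--Titchmarsh inequality.
\end{proof}

\section{Concluding the proof}
\label{sec:conclude}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Given $B$, fix $z$ so large that the results of Sections \ref{sec:modp} and \ref{sec:correlation} apply. We impose one more lower bound on $z$ below. Take $\eta$ from Lemma \ref{lem:first} and put $H_j = \lfloor \eta 2^{j/2} \rfloor$. Choose $j_0 \ge 1$ so that, for $j \ge j_0$, we have $H_j \ge 1$ and Lemma \ref{lem:first} applies with $x = 2^j$. Let $J$ tend to infinity, and put
$$R = \sum_{j_0 \le j \le J} \frac{1}{j} \sim \log J.$$

For $\fp \in \cP$ with $2^j < p < 2^{j+1}$ and $j_0 \le j \le J$, define
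$$\lambda_\fp = \frac{\Phi(p/2^j)\log p}{j2^j} \ll \frac{1}{p}, \qquad \psi_\fp = \psi_{\fp, H_j}.$$
Let $\theta_\fp$ be the proportion of $\bk \in \Z^s \cap [0, H_j)^s$ with $\gamma_\bk \in \Omega_\fp$. All sums below run over primes in this range. Consider the non-negative function
$$W(\gamma) = \sum_{\fp \in \cP^*} \lambda_\fp\, \psi_\fp(\gamma)\, 1_{\gamma \in \Omega_\fp}.$$
If $W(\gamma) > 0$, then $\gamma \in \Omega_\fp$ for one of these finitely many primes.

We first bound the mean of $W$ from below. Let $\fp \in \cP^*$. By Lemma \ref{lem:image}, the coset $B$ is uniformly distributed in $\Gamma_\fp$. By the same lemma, the condition $\nu(\gamma) \equiv \nu(\gamma_\bk) \bmod \Lambda_\fp$ defines the coset $\gamma_\bk V_\fp$, which is a proportion $1/[\Z^s : \Lambda_\fp]$ of $\Gamma_\fp$. Lemma \ref{lem:fibre} therefore gives
$$\E\, \psi_\fp 1_{\Omega_\fp} = \frac{1}{H_j^s} \sum_{\bk} \frac{|\Omega_\fp \cap \gamma_\bk V_\fp|}{|V_\fp|} \ge \frac{\theta_\fp}{2d}.$$
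Averaging Lemma \ref{lem:first} over $\bk$ and summing over $j$, we get
$$\sum_{\fp \in \cP} \lambda_\fp \le 2\delta R, \qquad \sum_{\fp \in \cP} \lambda_\fp\theta_\fp \ge \frac{\delta R}{3d}.$$
By \eqref{equ:irregular}, the primes outside $\cP^*$ contribute $O(R/z)$ to the second sum when $J$ is large. By \eqref{equ:delta} this is at most $\delta R/(12d)$, provided $z$ was chosen large enough. Hence
\begin{equation}
\label{equ:mean}
\E\, W \ge \frac{\delta R}{8d^2}.
\end{equation}

For the second moment we drop the indicator functions. For each pair of primes with $p \le q$ we apply Lemma \ref{lem:correlation}, in which $H'^2 \ge \eta^2q/8$. At most $[K : \Q]$ primes of $K$ have the same norm, so Lemma \ref{lem:gcd} gives
\begin{equation}
\label{equ:second}
\E\, W^2 \le c_s\Big(\sum_{\fp \in \cP} \lambda_\fp\Big)^2 + O_z\Big(\sum_{p \le q \le 2^{J+1}} \frac{\gcd(p - 1, q - 1)^2}{pq^2}\Big) \le 4c_s\delta^2R^2 + O_z(R).
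\end{equation}
For large $J$ the right side is at most $5c_s\delta^2R^2$. By \eqref{equ:mean}, \eqref{equ:second} and the Cauchy--Schwarz inequality, the proportion of $B$ on which $W > 0$ is at least
$$\frac{(\E\, W)^2}{\E\, W^2} \ge \frac{1}{320c_sd^4}.$$
The density $\delta$ has cancelled, and this bound does not depend on $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:iiImpliesi} it suffices to prove (ii). Let $A_\cC$ be the set of $\gamma \in \Gamma$ which lie in no $\Omega_\fp$. Let $\alpha$ be the infimum, over the finite quotients of $\Gamma$, of the proportion occupied by the image of $A_\cC$.

Given $\varepsilon > 0$, cover $A_\cC$ by cosets of one normal subgroup of finite index, with total proportion at most $\alpha + \varepsilon$. Apply Lemma \ref{lem:key} to each of these cosets. Only finitely many primes are involved. In a suitable larger finite quotient, the image of $A_\cC$ thus occupies a proportion at most $(1 - c)(\alpha + \varepsilon)$. It follows that $\alpha \le (1 - c)\alpha$, so $\alpha = 0$ and $A_\cC$ is null.

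The union of the sets $A_\cC$ over the conjugacy classes $\cC$ of $\cG$ is null as well. If $\gamma$ lies outside it, then $\gamma \in U(K)$ and $\Gal(L_\gamma/K)$ meets every conjugacy class. By Jordan's theorem $\Gal(L_\gamma/K) = \cG$, so the fibre over $\gamma$ is irreducible.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We expect Theorem \ref{thm:general} to hold without the condition $\min(n, s) \le 2$, but our argument does not show this. Put $r = \min(n, s)$. The group $\Z^s/\Lambda_\fp$ may have about $p^r$ elements, and we control Frobenius classes only on a box of side about $\sqrt{p}$. In general, all we can say is that a prime excludes a proportion $\gg p^{-r/2}$ of $\Gamma$. For $r \ge 3$ these proportions have a convergent sum. The first open case is a subgroup of rank three in $\Gm^3$.

For a subgroup of rank $r$ one would need Lemma \ref{lem:first} for most points of a box of side $x^{1 - 1/r}$. When $r \ge 3$ this asks for the Chebotarev density theorem at primes much smaller than $(\log |d_E|)^2$, which GRH does not provide. The same computation explains why we use the full strength of GRH when $r = 2$. A zero-free half-plane $\mathrm{Re}(s) > \beta$ with $\beta > 1/2$ would give only boxes of side about $x^{1 - \beta}$.

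The corresponding question for abelian varieties is further out of reach. On an abelian surface, the subgroup generated by a single point may have about $p^2$ elements modulo $p$. Heights grow quadratically, so only about $p^{1/4}$ of them are small in our sense.

Finally, density zero should be far from the truth for tori. Vojta's conjectures predict that the points of $\Gamma$ which lift to a ramified cover of a torus are not even Zariski dense. Our proof gives no information on this, since it uses only congruence obstructions and the sets it leaves over are unions of cosets of finite index.

\end{document}
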